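\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Jordan morphisms inducing composition operators]{The Jordan morphisms
which induce composition operators on Haagerup $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L52, 47B33}

\begin{abstract}
For arbitrary von Neumann algebras and weights we characterise the normal Jordan
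$*$-morphisms which induce composition operators from $L^p$ to $L^q$, and we
determine the norm when $q\le p$. No modular invariance or commutation is
assumed. We also show that the change of weights criterion of Goldstein and
Labuschagne fails without such assumptions.
\end{abstract}

\maketitle

\section{Introduction}

A nonsingular transformation $T$ between $\sigma$-finite measure spaces induces a
bounded operator $f\mapsto f\circ T$ from $L^p(m_1)$ to $L^q(m_2)$, where
$1\le q\le p<\infty$, exactly when $\mathrm{d}(m_2\circ T^{-1})/\mathrm{d}m_1$
lies in $L^{p/(p-q)}(m_1)$. For von Neumann algebras the place of $T$ is taken by
a normal Jordan $*$-morphism $J:\M_1\to\M_2$. Which such morphisms induce bounded
operators was studied for traces in \cite{L} and \cite{LM}, and for general
weights $\varphi_1,\varphi_2$ by Goldstein and Labuschagne \cite{GL}.

Let $\B$ be the von Neumann algebra generated by $J(\M_1)$, and let $z$ be a
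central projection of $\B$ splitting $J$ into a homomorphism and an
antihomomorphism. Put $\varphi_J=\varphi_2\circ J$,
$\varphi_z=\varphi_2\circ zJ$ and $\varphi_{1-z}=\varphi_2\circ(1-z)J$. For a
fixed pair $(p,q)$ the main result of that paper, \cite[Theorem 4.19]{GL},
compares three statements:
\begin{enumerate}
\item[b(1)] $J$ induces a composition operator from $L^p(\M_1)$ to $L^q(\M_2)$;
\item[b(2)] the changes of weights from $\varphi_1$ to $\varphi_z$ and to
$\varphi_{1-z}$ are bounded;
\item[b(3)] the change of weights from $\varphi_1$ to $\varphi_J$ is bounded.
\end{enumerate}
It shows that b(3) $\Rightarrow$ b(2) $\Rightarrow$ b(1). The second implication
is reversed when $\B$ is invariant under the modular group of $\varphi_2$, and the
first when $\varphi_z$ and $\varphi_{1-z}$ commute. It also characterises
simultaneous boundedness for all pairs with a given ratio $p/q$. A general
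description of b(1) is left open there, and our purpose is to supply one.

In section 3 we show that both converses fail whenever $1<q\le p<\infty$, and that
no condition on $\varphi_1,\varphi_z,\varphi_{1-z}$ alone is equivalent to b(1).
Section 4 gives the general description (Theorem \ref{main}). Suppose for a moment
that $J$ is unital and that $\varphi_1,\varphi_2$ are states with densities
$h_1,h_2$. The theorem then says that b(1) holds if and only if there are a
positive $g\in\M_1$, a number $\lambda>0$, and normal positive functionals
$\psi_1,\psi_2$ with densities $k_1,k_2$, such that
\begin{equation}\label{intro}
h_1^{1/p}=g\,k_1^{1/p}g,\qquad h_2^{1/q}=J(g)\,k_2^{1/q}J(g),\qquad
\psi_2\circ J\le\lambda\psi_1 .
\end{equation}
The norm is the infimum of the numbers $\lambda^{1/q}\psi_1(1)^{1/q-1/p}$. One need
not search for $g$, since b(1) can be tested on a single recursively defined
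sequence in $\M_1$. For $q<p$ we also obtain a unique operator which takes over
the role of the Radon--Nikodym derivative. Corollary \ref{hyper} extends the
description to $p<q$, although there it involves a family of factorisations and
fixes the norm only up to a factor $2$. The endpoint $p=\infty$ is already settled
in \cite[Remark 3.8]{GL}.

Condition \eqref{intro} is a form of the Schur test, whose necessity for positive
kernels goes back to Gagliardo \cite{Ga}. Pisier \cite{P} gave a version for
completely positive maps on Schatten classes. The closest earlier result is due to
Coine, Laforge and Ricard \cite{CLR}. They prove a Schur test for bounded positive
maps $L^p\to L^p$ over finite von Neumann algebras, and deduce that over semifinite
algebras the norm of such a map can be computed on the positive cone. Here the
exponents may differ, the algebras may be of type III, the map is not known in
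advance to be bounded, and the change of density has to be implemented by an
element of $\M_1$. Their perturbation argument is therefore replaced by an
exhaustion with Hahn decompositions. This is modelled on the classical proof of
the Radon--Nikodym theorem, and resembles the multiplicative updates used for
positive linear programs \cite{LN}. The factorisation obtained for $q<p$ is in the
spirit of Maurey \cite{M}. As in \cite{GL}, the upper estimates come from the
extension theorem of Haagerup, Junge and Xu \cite{HJX}.

\section{Prerequisites}

Throughout, $\M_1$ and $\M_2$ are von Neumann algebras with faithful normal
semifinite (\emph{fns}) weights $\varphi_1$ and $\varphi_2$, and $J:\M_1\to\M_2$ is
a normal Jordan $*$-morphism, not necessarily unital or injective. Recall that $J$
is a positive contraction, is multiplicative on abelian $*$-subalgebras, and
satisfies $J(aba)=J(a)J(b)J(a)$. The projection $J(1)$ acts as a unit on $J(\M_1)$.

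Let $\M$ be a von Neumann algebra with an \emph{fns} weight $\varphi$. We write
$L^p(\M)$ for its Haagerup space and $\tr$ for the trace functional on $L^1(\M)$
\cite{Tp1}. The \emph{density} of $\psi\in\M_*^+$ is the $k\in L^1(\M)_+$ with
$\psi=\tr(k\,\cdot)$. Let $h$ be the derivative of the dual weight of $\varphi$
with respect to the canonical trace of the crossed product. Let $\mm_\varphi$ be
the span of $\mm_\varphi^+=\{a\in\M_+:\varphi(a)<\infty\}$, and $\M^{(0)}$ the span
of the projections in $\mm_\varphi^+$.

We take the following from \cite{Tp2} and \cite{GLi}; see also \cite[\S\S2--3]{GL}.
Let $1\le p<\infty$. If $\varphi(x^*x)<\infty$, then $xh^{1/(2p)}$ is closable, and
its closure $[xh^{1/(2p)}]$ lies in $L^{2p}(\M)$. There is a positive linear
injection $\ii^{(p)}:\mm_\varphi\to L^p(\M)$ with
\[
\ii^{(p)}(x^*bx)=[xh^{1/(2p)}]^*\,b\,[xh^{1/(2p)}]\qquad(b\in\M).
\]
The space $\ii^{(p)}(\M^{(0)})$ is dense, and
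\begin{equation}\label{terp}
\|\ii^{(p)}(a)\|_p\le\|a\|^{1-1/p}\varphi(a)^{1/p}\qquad(a\in\mm_\varphi^+),
\end{equation}
with equality for $p=1$.

For $1<s<\infty$ the space $L^s(\M)$ is uniformly convex, and $x\mapsto x^s$ is a
homeomorphism of $L^s(\M)_+$ onto $L^1(\M)_+$ (see \cite{K1}). If a bounded sequence
$g_n$ converges strongly to $g$ in $\M$, then $g_nx\to gx$ in norm for each
$x\in L^s(\M)$ \cite[Lemma 2.3]{J}. We also need Kosaki's form \cite{K2} of the
Araki--Lieb--Thirring inequality: if $1\le q<\infty$, $x\in L^s(\M)_+$ and
$y\in L^{s'}(\M)_+$, where $1/s+1/s'=1/q$ and $s=\infty$ is allowed, then
\begin{equation}\label{alt}
\|x^{1/2}yx^{1/2}\|_q^q\le\tr(x^qy^q).
\end{equation}

\begin{lemma}\label{hjx}
Let $\psi_i\in(\M_i)_*^+$ have density $k_i$ $(i=1,2)$, and suppose that
$\psi_2\circ J\le\lambda\psi_1$. Then for $1\le q<\infty$ and $b\in\M_1$,
\[
\|k_2^{1/(2q)}J(b)k_2^{1/(2q)}\|_q\le
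\lambda^{1/q}\|k_1^{1/(2q)}bk_1^{1/(2q)}\|_q .
\]
\end{lemma}

\begin{proof}
For faithful functionals this is \cite[Theorem 5.1]{HJX}, which holds with any
positive contraction in place of $J$. In general let $s_i$ be the support of
$\psi_i$, and put $S=s_2J(\cdot)s_2$. Then $S(1-s_1)=0$, so $S(b)=S(s_1bs_1)$ by the
Cauchy--Schwarz inequality. Apply the faithful case to
$S:s_1\M_1s_1\to s_2\M_2s_2$.
\end{proof}

\begin{definition}[\cite{GL}]
We write $\varphi_J\ll_{loc}\varphi_1$ if $\varphi_J$ is finite on each projection
on which $\varphi_1$ is finite. Given $1\le p,q<\infty$, we say that $J$
\emph{induces a (generalised) composition operator} from $L^p(\M_1)$ to $L^q(\M_2)$
if $\varphi_J\ll_{loc}\varphi_1$ and the map
\[
\ii^{(p)}(a)\mapsto\ii^{(q)}(J(a))\qquad(a\in\M_1^{(0)})
\]
extends to a bounded operator $C_J$. If $\psi$ is a normal semifinite weight on
$\M_1$ whose support $e$ is central, the \emph{change of weights} from $\varphi_1$
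to $\psi$ is \emph{bounded} when the morphism $a\mapsto ea$ from $(\M_1,\varphi_1)$
to $(e\M_1,\psi)$ induces a composition operator.
\end{definition}

\section{The limits of a change of weights}

In the examples below all weights are finite and both algebras are semifinite. We
may therefore compute in tracial $L^p$-spaces, using densities relative to a trace.

\begin{proposition}\label{examples}
Let $1<q\le p<\infty$.
\begin{enumerate}
\item[(a)] There is a unital $*$-homomorphism which satisfies {\rm b(1)}, but
satisfies {\rm b(2)} for no choice of $z$.
\item[(b)] There is a unital Jordan $*$-morphism with $\B=\M_2$ which satisfies
{\rm b(2)} but not {\rm b(3)}.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $\gamma$ with $p/q-1<\gamma<p-1$. Let $\M_1=L^\infty[0,1]$ and
$\varphi_1(f)=\int_0^1f(x)x^\gamma\,\mathrm{d}x$. Let $\M_2=B(L^2[0,1])$, and let
$J(f)$ be multiplication by $f$. Put $\varphi_2=\Tr(k\,\cdot)$, where $k$ has
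eigenvalue $2^{-|n|q}$ on $e^{2\pi inx}$ $(n\in\mathbb{Z})$. Since the exponentials
have modulus one,
\[
\|k^{1/(2q)}J(f)k^{1/(2q)}\|_q\le\|J(|f|^{1/2})k^{1/(2q)}\|_2^2
=3\int_0^1|f|\,\mathrm{d}x .
\]
As $\gamma<p-1$, H\"older's inequality bounds this by a multiple of
$\|f\|_{L^p(x^\gamma\mathrm{d}x)}$. Thus b(1) holds. On the other hand
$\varphi_z+\varphi_{1-z}=\varphi_J$ is a multiple of Lebesgue measure, so b(2) would
give $\|f\|_{L^q(\mathrm{d}x)}\le C\|f\|_{L^p(x^\gamma\mathrm{d}x)}$. This fails for
the indicator of $[0,s]$ as $s\to0$, because $(\gamma+1)/p>1/q$.

(b) Let $\M_1=\bigoplus_{n\ge1}M_2(\mathbb{C})$ and $t_n=2^{-n^2}$. Let $P_n^\pm$ be
the projection onto $\mathbb{C}(1,\pm t_n)$, and set
\[
S_n=\operatorname{diag}(1,t_n^2),\qquad K_n^\pm=P_n^\pm+t_n^2(1-P_n^\pm).
\]
Define faithful finite weights by
\[
\varphi_1(a)=\sum_n2^{-np}\Tr(S_n^pa_n),\qquad
\omega_\pm(a)=\sum_n4^{-nq}\Tr\big((K_n^\pm)^qa_n\big).
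\]
Take $\M_2=\M_1\oplus\M_1$, $\varphi_2=\omega_+\oplus\omega_-$ and
$J(a)=a\oplus a^{\mathrm{T}}$. The elements $J(a)J(b)-J(ab)$ generate
$0\oplus\M_1$, so $\B=\M_2$ and $z=1\oplus0$. Since $K_n^-$ is real symmetric,
$\varphi_z=\omega_+$ and $\varphi_{1-z}=\omega_-$.

The matrix $K_n^++K_n^-$ is diagonal, with entries $2(1+t_n^4)/(1+t_n^2)$ and
$4t_n^2/(1+t_n^2)$. Hence $K_n^\pm\le4S_n$, and so
$(K_n^\pm)^{1/2}=y_n^\pm S_n^{1/2}$ with $\|y_n^\pm\|\le2$. Therefore
\[
\sum_n4^{-n}\|(K_n^\pm)^{1/2}a_n(K_n^\pm)^{1/2}\|_q
\le8\sum_n4^{-n}\|S_n^{1/2}a_nS_n^{1/2}\|_p\le8\|\ii^{(p)}(a)\|_p ,
\]
which gives b(2). Now let $f_n$ be $\operatorname{diag}(0,1)$ in the $n$th summand,
so that $\|\ii^{(p)}(f_n)\|_p=2^{-n}t_n^2$. The density of
$\varphi_J=\omega_++\omega_-$ is diagonal, and $(K_n^\pm)^q\ge P_n^\pm$. So the
$L^q$-norm of $f_n$ relative to $\varphi_J$ is
$\varphi_J(f_n)^{1/q}\ge4^{-n}t_n^{2/q}$. The ratio of the two norms is at least
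$2^{-n}t_n^{2/q-2}$, which tends to infinity. Thus b(3) fails.
\end{proof}

\begin{remark}
In (a), the morphism $J$ and the identity map from $(\M_1,\varphi_1)$ to
$(\M_1,\varphi_J)$ have the same weights $\varphi_1,\varphi_z,\varphi_{1-z}$, but
only the first induces a composition operator. So these weights cannot decide b(1).
The example also works for $p<q$. Hence in that range a diffuse algebra can carry a
nonzero composition operator, although it carries no nonzero bounded change of
weights.
\end{remark}

\section{Describing the morphisms which induce composition operators}

From now on we assume that $\varphi_J\ll_{loc}\varphi_1$, which is in any case part
of b(1). Step (I) holds for all $1\le p,q<\infty$. From Step (II) until the end of
the proof of Theorem \ref{main} we take $q\le p$ and put
\[
\frac1r=\frac1q-\frac1p .
\]
When $p=q$, a power with exponent $1/r$ is read as $1$.

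\subsubsection*{Preamble}

Consider finite measures, and write $f=\mathrm{d}(m_2\circ T^{-1})/\mathrm{d}m_1$.
For a function $a\ge1$, replace $m_1$ by $a^pm_1$ and $m_2$ by $(a\circ T)^qm_2$.
This leaves the norm of the composition operator unchanged, but turns $f$ into
$a^{q-p}f$. The classical condition says precisely that $a$ can be chosen to make
the new derivative bounded while keeping the new measures finite. Such an $a$ can
be found by starting from $1$ and repeatedly doubling on the set where the
derivative is still too large. It is this form of the criterion that survives in
general. We carry it over in five steps.

\subsubsection*{Step (I): Passing from weights to vectors}

The weight $\chi=\varphi_1+\varphi_J$ is \emph{fns}, since it is finite on
$\M_1^{(0)}$. Let $\sigma$ be its modular group. Define positive linear maps on
$\mm_\chi$ by
\[
U(a)=\ii^{(p)}(a)\in L^p(\M_1),\qquad V(a)=\ii^{(q)}(J(a))\in L^q(\M_2).
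\]
By \eqref{terp}, for $a\in\mm_\chi^+$,
\begin{equation}\label{small}
\|U(a)\|_p\le\|a\|^{1-1/p}\chi(a)^{1/p},\qquad
\|V(a)\|_q\le\|a\|^{1-1/q}\chi(a)^{1/q}.
\end{equation}
Call $E\subset\mm_\chi$ a \emph{core} if $\{(U(a),V(a)):a\in E\}$ is norm dense in
$\{(U(a),V(a)):a\in\mm_\chi\}$. For $c\in\mm_\chi^+$ put
$E_c=c^{1/2}\M_1c^{1/2}$, and note that $c\le c'$ implies $E_c\subset E_{c'}$.

\begin{definition}
Let $\R=\{c\in\mm_\chi^+:\sigma_t(c)\le e^{|t|}c\text{ for all }t\in\mathbb{R}\}$.
A \emph{base} is a net $(c_i)$ in $\R$ whose supports increase to $1$.
\end{definition}

\begin{lemma}\label{core}
\begin{enumerate}
\item[(a)] The set $\R$, with the operator order, is a base. If $\M_1$ is
$\sigma$-finite, there is a base with one element. If $\varphi_1$ is finite, then
$\{1\}$ is a base.
\item[(b)] The space $\M_1^{(0)}$ is a core, and so is $\bigcup_iE_{c_i}$ for every
base $(c_i)$.
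\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\R$ is closed under sums. If $b\in\mm_\chi^+$, then
$c=\int e^{-|t|}\sigma_t(b)\,\mathrm{d}t$ satisfies $\chi(c)\le2\chi(b)$, belongs to
$\R$, and has support dominating that of $b$. By semifiniteness the supports of
such $b$ have supremum $1$, and in the $\sigma$-finite case one $b$ has support $1$.
If $\varphi_1$ is finite, then so is $\chi$, and $1\in\R$.

(b) For $a\in\mm_\chi^+$ the elements $a_k=2^{-k}\lfloor2^ka\rfloor$ lie in
$\M_1^{(0)}$ and increase to $a$. Hence $\chi(a-a_k)\to0$, and \eqref{small} shows
that $\M_1^{(0)}$ is a core.

Let $s_i$ be the support of $c_i$. It is fixed by $\sigma$, because
$\sigma_t(s_i)\le s_i$ for all $t$. Put
\[
y=y_{i,k}=\pi^{-1/2}\int e^{-t^2}\sigma_t\big(kc_i(1+kc_i)^{-1}\big)\,\mathrm{d}t .
\]
Then $0\le y\le1$, and $y^2\le y$ is dominated by a multiple of $c_i$. So
$y\in\M_1c_i^{1/2}$ and $y\M_1y\subset E_{c_i}$. Moreover $y$ is analytic for
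$\sigma$, and dominated convergence gives $\sigma_{-\mathrm{i}/2}(y_{i,k})\to s_i$
strongly as $k\to\infty$. In the GNS representation of $\chi$, with GNS map
$\Lambda$ and modular conjugation $j$, we have
$\Lambda(xy)=j\sigma_{-\mathrm{i}/2}(y)j\Lambda(x)$ (see \cite[\S VIII.3]{Tak}).
Given $a\in\mm_\chi^+$, take $x=a^{1/2}$ and put $a'=(y-1)a(y-1)$. As $s_i\uparrow1$,
we get
\[
\lim_i\lim_k\chi(a')=\lim_i\lim_k\|\Lambda(xy)-\Lambda(x)\|^2=0 .
\]
Also $\|a'\|\le\|a\|$, and for every $\varepsilon>0$,
\[
\pm(yay-a)\le\varepsilon a+(1+\varepsilon^{-1})a'.
\]
Since $U$ and $V$ are positive, \eqref{small} shows that $U(yay)\to U(a)$ and
$V(yay)\to V(a)$ in this iterated limit. By linearity the same holds for all
$a\in\mm_\chi$.
\end{proof}

By a \emph{pair} we mean $(\xi,\eta)\in L^{2p}(\M_1)\times L^{2q}(\M_2)$ with
$J(1)\eta=\eta$. Let $N(\xi,\eta)\in[0,\infty]$ be the least constant $K$ such that
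\[
\|\eta^*J(b)\eta\|_q\le K\|\xi^*b\xi\|_p\qquad(b\in\M_1),
\]
and let $N_+(\xi,\eta)$ be the least constant which works for $b\ge0$. Each
$c\in\mm_\chi^+$ gives a pair
\[
\xi_c=[c^{1/2}h_1^{1/(2p)}],\qquad\eta_c=[J(c^{1/2})h_2^{1/(2q)}],
\]
for which $U(c^{1/2}bc^{1/2})=\xi_c^*b\xi_c$ and
$V(c^{1/2}bc^{1/2})=\eta_c^*J(b)\eta_c$. Write $\|C_J\|=\infty$ when $J$ does not
induce a composition operator. Lemma \ref{core} then shows that for every base
\begin{equation}\label{local}
\|C_J\|=\sup_iN(\xi_{c_i},\eta_{c_i}),
\end{equation}
and that $C_JU=V$ on $\mm_\chi$ when this number is finite.

\subsubsection*{Step (II): Tilting a dominated pair}

To a pair $(\xi,\eta)$ we attach two normal positive functionals on $\M_1$:
\[
\alpha_\xi(b)=\tr\big((\xi\xi^*)^pb\big),\qquad
\beta_\eta(b)=\tr\big((\eta\eta^*)^qJ(b)\big).
\]
Their values at $1$ are $\|\xi\|_{2p}^{2p}$ and $\|\eta\|_{2q}^{2q}$.

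\begin{definition}
A pair $(\xi,\eta)$ is \emph{$\lambda$-dominated} if
$\beta_\eta\le\lambda\alpha_\xi$. Its \emph{tilt} by a positive $g\in\M_1$ is the
pair $(g\xi,J(g)\eta)$.
\end{definition}

\begin{lemma}\label{upper}
Let $(\xi,\eta)$ be a tilt of a $\lambda$-dominated pair $(\xi',\eta')$, and put
$d=|\xi'|^{p/r}\in L^{2r}(\M_1)$. Then
\[
\|\eta^*J(b)\eta\|_q\le\lambda^{1/q}\|d\,\xi^*b\xi\,d\|_q
\le\lambda^{1/q}\alpha_{\xi'}(1)^{1/r}\|\xi^*b\xi\|_p\qquad(b\in\M_1).
\]
\end{lemma}

\begin{proof}
Let $\xi=g\xi'$ and $\eta=J(g)\eta'$. Put $k_1=(\xi'\xi'^*)^p$ and
$k_2=(\eta'\eta'^*)^q$. Polar decomposition gives partial isometries $v_1,v_2$ with
$\xi'=v_1|\xi'|$ and $\eta'=k_2^{1/(2q)}v_2$. As $1+p/r=p/q$, we have
$k_1^{1/(2q)}=\xi'dv_1^*$. Hence by Lemma \ref{hjx},
\begin{align*}
\|\eta^*J(b)\eta\|_q&=\|\eta'^*J(gbg)\eta'\|_q
\le\|k_2^{1/(2q)}J(gbg)k_2^{1/(2q)}\|_q\\
&\le\lambda^{1/q}\|k_1^{1/(2q)}gbg\,k_1^{1/(2q)}\|_q
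\le\lambda^{1/q}\|d\,\xi^*b\xi\,d\|_q .
\end{align*}
The second inequality of the lemma is H\"older's, since
$\|d\|_{2r}^2=\alpha_{\xi'}(1)^{1/r}$.
\end{proof}

\subsubsection*{Step (III): Exhausting the excess}

Fix a pair $(\xi,\eta)$, numbers $\lambda,t>0$, and a positive invertible
$a_0\in\M_1$. We define an increasing sequence $(a_n)$ in $\M_1$ as follows. Given
$a_n$, let
\[
\xi_n=a_n^{1/2}\xi,\qquad\eta_n=J(a_n^{1/2})\eta,\qquad
\alpha_n=\alpha_{\xi_n},\qquad\beta_n=\beta_{\eta_n}.
\]
Let $e_n$ be the support of the positive part of $\beta_n-\lambda\alpha_n$, and put
\begin{equation}\label{recursion}
a_{n+1}=a_n^{1/2}(1+te_n)a_n^{1/2}.
\end{equation}
Every term is defined, whether or not $N(\xi,\eta)$ is finite. For $a_0=1$ and
$t=1$ we call $(a_n)$ the \emph{$\lambda$-test sequence} of the pair. Set
\begin{gather*}
A_n=\alpha_n(1)=\|\xi^*a_n\xi\|_p^p,\qquad
B_n=\beta_n(1)=\|\eta^*J(a_n)\eta\|_q^q,\\
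\delta_n=\|(\beta_n-\lambda\alpha_n)_+\|,\qquad
\theta=\theta(t)=\frac{qt}{(1+t)^p-1}.
\end{gather*}
The sequence $(A_n)$ increases, and $\theta(t)\to q/p$ as $t\to0$.

\begin{lemma}\label{gain}
For every $n$,
\[
B_n-B_0\ge\lambda\theta(A_n-A_0)+qt\sum_{k<n}\delta_k .
\]
\end{lemma}

\begin{proof}
Put $x=1+te_n$. Then $\xi^*a_{n+1}\xi=\xi_n^*x\xi_n$ has the same norm as
$x^{1/2}\xi_n\xi_n^*x^{1/2}$. So \eqref{alt} gives
\[
A_{n+1}\le\alpha_n(x^p)=A_n+\big((1+t)^p-1\big)\alpha_n(e_n).
\]
Next put $v_n=\eta_n^*\eta_n$. The Jordan property gives
$v_{n+1}=\eta_n^*J(x)\eta_n$. By the inequalities of H\"older and Young (with
$v_n^0=1$ when $q=1$),
\[
B_n+t\beta_n(e_n)=\beta_n(x)=\tr(v_n^{q-1}v_{n+1})
\le\Big(1-\frac1q\Big)B_n+\frac1qB_{n+1}.
\]
Since $\beta_n(e_n)=\lambda\alpha_n(e_n)+\delta_n$, it follows that
\[
B_{n+1}-B_n\ge qt\beta_n(e_n)\ge\lambda\theta(A_{n+1}-A_n)+qt\delta_n .
\]
Now sum over $n$.
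\end{proof}

\subsubsection*{Step (IV): Passing to the limit}

\begin{lemma}\label{limit}
If $(B_n)$ is bounded, then so is $(A_n)$, and $(\xi,\eta)$ is a tilt of a
$\lambda$-dominated pair $(\xi',\eta')$ with $\alpha_{\xi'}(1)=\sup_nA_n$.
\end{lemma}

\begin{proof}
By Lemma \ref{gain}, $(A_n)$ is bounded and $\delta_n\to0$. The operators
$a_n^{-1}$ decrease to $g^2$ for some positive $g\in\M_1$, and by normality
$J(a_n^{-1})$ decreases to $J(g)^2$. So $g_n=a_n^{-1/2}$ satisfies $g_n\to g$ and
$J(g_n)\to J(g)$ strongly and boundedly.

The sequences $(\xi_n)$ and $(\eta_n)$ are bounded in the reflexive spaces
$L^{2p}(\M_1)$ and $L^{2q}(\M_2)$. Along a subsequence they converge weakly, to
$\xi'$ and $\eta'$ say, and $J(1)\eta'=\eta'$. For $w$ in the dual of
$L^{2p}(\M_1)$ we have $wg_n\to wg$ in norm, so
$\tr(w\xi)=\tr(wg_n\xi_n)\to\tr(wg\xi')$. Thus $\xi=g\xi'$. In the same way
$J(g_n)\eta_n=J(1)\eta=\eta$ gives $\eta=J(g)\eta'$.

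Consequently $\xi_n=a_n^{1/2}g\xi'$ and $\eta_n=J(a_n^{1/2})J(g)\eta'$. Both
multipliers are contractions, because $a_n^{1/2}g^2a_n^{1/2}\le1$ and
\[
J(a_n^{1/2})J(g)^2J(a_n^{1/2})=J(a_n^{1/2}g^2a_n^{1/2})\le1 .
\]
Hence $\|\xi_n\|_{2p}\le\|\xi'\|_{2p}$ and $\|\eta_n\|_{2q}\le\|\eta'\|_{2q}$. By
uniform convexity the two subsequences converge in norm. Along them
$\alpha_n\to\alpha_{\xi'}$ and $\beta_n\to\beta_{\eta'}$. Finally
$\beta_n(b)-\lambda\alpha_n(b)\le\delta_n\|b\|$ for $b\ge0$, and so
$\beta_{\eta'}\le\lambda\alpha_{\xi'}$.
\end{proof}

\begin{proposition}\label{exact}
For every pair $(\xi,\eta)$,
\[
N(\xi,\eta)=N_+(\xi,\eta)=\inf\lambda^{1/q}\alpha_{\xi'}(1)^{1/r},
\]
where the infimum is over all $\lambda>0$ and all $\lambda$-dominated pairs
$(\xi',\eta')$ of which $(\xi,\eta)$ is a tilt, and $\inf\emptyset=\infty$.
\end{proposition}

\begin{proof}
By Lemma \ref{upper} it suffices to bound the infimum by $K=N_+(\xi,\eta)$, which we
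may take to be finite. If $K=0$, then $\eta=0$ and the pair is itself
$\lambda$-dominated for every $\lambda$. So let $K>0$, and fix $\varepsilon>0$. Put
$\lambda=(1+\varepsilon)K^q$, and choose $t$ so small that
\[
\gamma=(1+\varepsilon)\theta(t)-q/p>0 .
\]
By the definition of $K$ there is a positive $a_0$ with $A_0=1$ and
$B_0\ge(1-\gamma\varepsilon)K^q$. After adding a small multiple of $1$ to a slightly
better choice and rescaling, we may take $a_0$ to be invertible. Run
\eqref{recursion} with these data. Lemma \ref{gain} and the concavity of
$A\mapsto A^{q/p}$ give
\[
1-\gamma\varepsilon+(1+\varepsilon)\theta(A_n-1)\le K^{-q}B_n\le A_n^{q/p}
\le1+\frac qp(A_n-1).
\]
Hence $A_n\le1+\varepsilon$ for all $n$, and $(B_n)$ is bounded. By Lemma
\ref{limit} the infimum is at most $(1+\varepsilon)^{1/q+1/r}K$.
\end{proof}

\subsubsection*{Step (V): Extracting the derivative}

For $q<p$ the operators $d$ of Lemma \ref{upper}, suitably scaled, converge as the
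constants approach their optimal value.

\begin{proposition}\label{derivative}
Let $q<p$ and $N=\|C_J\|<\infty$. There is exactly one $d\in L^{2r}(\M_1)_+$ with
$\|d\|_{2r}^2\le N$ such that
\begin{equation}\label{dom}
\|V(a)\|_q\le\|d\,U(a)\,d\|_q\qquad(a\in\M_1^{(0)}).
\end{equation}
If $N>0$, then $C_J$ attains its norm at exactly one positive unit vector $u$, and
$d^2=Nu^{p/r}$.
\end{proposition}

\begin{proof}
We may assume that $N>0$. Direct the indices
$\nu=(c,\varepsilon)\in\R\times(0,1)$ by increasing $c$ and decreasing
$\varepsilon$. Proposition \ref{exact} and Lemma \ref{upper} provide
$D_\nu\in L^r(\M_1)_+$ with $\|D_\nu\|_r\le1$ and
\begin{equation}\label{approx}
\|V(a)\|_q\le(N+\varepsilon)\|D_\nu^{1/2}U(a)D_\nu^{1/2}\|_q\qquad(a\in E_c).
\end{equation}
Let $0<\kappa<1$. By \eqref{local} and Proposition \ref{exact} there is a positive
$a$ in the core $E=\bigcup_{c\in\R}E_c$ such that $x=U(a)$ has norm one and
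$\|V(a)\|_q\ge\kappa N$. The spaces $E_c$ increase, so \eqref{approx} eventually
applies to $a$, and \eqref{alt} gives
\[
\liminf_\nu\tr(D_\nu^qx^q)\ge\kappa^q .
\]
Here $D_\nu^q$ and $x^q$ lie in the unit balls of $L^{r/q}(\M_1)$ and
$L^{p/q}(\M_1)$. These spaces are dual to each other, and both are uniformly convex
because $q<p<\infty$. As $\kappa$ is arbitrary,
$\|D_\nu^q+D_{\nu'}^q\|_{r/q}\to2$. So $(D_\nu^q)$ is a Cauchy net, and converges to
$D^q$ for a positive unit vector $D\in L^r(\M_1)$. Then $D_\nu^{1/2}\to D^{1/2}$ in
$L^{2r}(\M_1)$. Hence $d=(ND)^{1/2}$ satisfies the inequality in \eqref{dom} on $E$,
and therefore on $\mm_\chi$.

Now let $d$ be any operator with the stated properties, and put $D=d^2/N$. By
density $\|C_Jx\|_q\le\|dxd\|_q$ for all $x\in L^p(\M_1)$. Let $(x_n)$ be any
sequence of positive unit vectors with $\|C_Jx_n\|_q\to N$; we have just seen that
such sequences exist. Then $\tr(D^qx_n^q)\to1$ by \eqref{alt}. So $\|D\|_r=1$, and
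by uniform convexity $x_n^q$ converges to $D^{r-q}$, the norming vector of $D^q$.
That is, $x_n\to u=D^{r/p}$. Since $d$ and $(x_n)$ were chosen independently, both
$d$ and $u$ are unique.
\end{proof}

For a classical composition operator with derivative $f$, uniqueness gives
$d^2=f^{1/q}$. In general \eqref{dom} says that $C_J$ is the map $x\mapsto dxd$
followed by a contraction. Multiplication of this kind is also the form taken by a
bounded change of weights in \cite[Proposition 4.6]{GL}, but Proposition
\ref{examples} shows that $d$ cannot be read off from $\varphi_1$ and $\varphi_J$.

\subsubsection*{The main result}

The five steps combine into the following description. By Lemma \ref{core} a single
index $i$ suffices when $\M_1$ is $\sigma$-finite, and one may take $c_i=1$ when
$\varphi_1$ is finite.

\begin{theorem}\label{main}
Let $\M_1,\M_2$ be von Neumann algebras with fns weights $\varphi_1,\varphi_2$, and
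let $J:\M_1\to\M_2$ be a normal Jordan $*$-morphism with
$\varphi_J\ll_{loc}\varphi_1$. Let $1\le q\le p<\infty$ and $1/r=1/q-1/p$. Fix any
base $(c_i)$, scaled so that $\sup_i\|U(c_i)\|_p<\infty$. The following are
equivalent.
\begin{enumerate}
\item $J$ induces a composition operator $C_J:L^p(\M_1)\to L^q(\M_2)$.
\item There is $K<\infty$ such that each $(\xi_{c_i},\eta_{c_i})$ is a tilt of a
$\lambda_i$-dominated pair $(\xi_i',\eta_i')$ with
$\lambda_i^{1/q}\alpha_{\xi_i'}(1)^{1/r}\le K$.
\item For some $\lambda>0$, the $\lambda$-test sequences $(a_{i,n})_n$ of the pairs
$(\xi_{c_i},\eta_{c_i})$ satisfy
\[
\sup_{i,n}\|\eta_{c_i}^*J(a_{i,n})\eta_{c_i}\|_q<\infty .
\]
\end{enumerate}
When these hold, $\|C_J\|$ is the infimum of the constants $K$ in {\rm(2)}, and it
is also the norm of $C_J$ on the cone $U(\mm_\chi^+)$. If $q=p$, every
$\lambda>(2^p-1)\|C_J\|^p/p$ works in {\rm(3)}. If $q<p$, every $\lambda>0$ works,
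and {\rm(1)--(3)} are also equivalent to:
\begin{enumerate}
\item[(4)] There is $d\in L^{2r}(\M_1)_+$ with $\|V(a)\|_q\le\|d\,U(a)\,d\|_q$ for
all $a\in\M_1^{(0)}$.
\end{enumerate}
In that case $\|C_J\|=\min\|d\|_{2r}^2$, and the minimum is attained at exactly one
$d$.
\end{theorem}

\begin{proof}
\textbf{(1) $\Leftrightarrow$ (2):} This, and the first two descriptions of the
norm, follow from \eqref{local} and Proposition \ref{exact}.

\textbf{(1) $\Rightarrow$ (3):} Put $L=\sup_i\|U(c_i)\|_p^p$ and
$\theta=\theta(1)=q/(2^p-1)$. For each of the test sequences $A_0\le L$, so Lemma
\ref{gain} gives
\[
\lambda\theta(A_n-L)\le B_n\le\|C_J\|^qA_n^{q/p}.
\]
If $q<p$, or if $q=p$ and $\lambda\theta>\|C_J\|^p$, this bounds $A_n$, and hence
$B_n$, independently of $i$ and $n$.

\textbf{(3) $\Rightarrow$ (2):} If $B_n\le B$ for all $i$ and $n$, then
$A_n\le L+B/(\lambda\theta)$ by Lemma \ref{gain}. Lemma \ref{limit} yields (2) with
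$K=\lambda^{1/q}(L+B/(\lambda\theta))^{1/r}$.

\textbf{(1) $\Leftrightarrow$ (4):} By H\"older's inequality, (4) implies
$\|C_J\|\le\|d\|_{2r}^2$. The converse and the uniqueness are Proposition
\ref{derivative}.
\end{proof}

\begin{remark}
Let $J$ be unital and $\varphi_1$ finite, and use the base $\{1\}$. Then (2) is
condition \eqref{intro}. Indeed, if $(h_1^{1/(2p)},h_2^{1/(2q)})$ is the tilt by $g$
of $(\xi',\eta')$, take $k_1=(\xi'\xi'^*)^p$ and $k_2=(\eta'\eta'^*)^q$. Conversely,
\eqref{intro} forces $g$ and $J(g)$ to be nonsingular. Polar decomposition then gives
$h_1^{1/(2p)}=gk_1^{1/(2p)}v_1$ and $h_2^{1/(2q)}=J(g)k_2^{1/(2q)}v_2$, where
$v_jv_j^*$ is the support of $k_j$. The pair $(k_1^{1/(2p)}v_1,k_2^{1/(2q)}v_2)$ is
$\lambda$-dominated.
\end{remark}

\begin{remark}
For $q=1$ and $a\in\mm_\chi^+$ we have $\|V(a)\|_1=\varphi_J(a)$. Since the norm can
be computed on positive elements, $C_J$ then has the same norm as the change of
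weights from $\varphi_1$ to $\varphi_J$. So b(1), b(2) and b(3) are equivalent for
$q=1$, as is implicit in the proof of \cite[Theorem 4.19(a)]{GL}. By Proposition
\ref{examples}, this is the only case in the range $1\le q\le p<\infty$ where either
converse holds in general.
\end{remark}

The remaining finite exponents reduce to the case of equal exponents.

\begin{corollary}\label{hyper}
Let $1\le p<q<\infty$ and $1/s=1/p-1/q$. Suppose that
$\varphi_J\ll_{loc}\varphi_1$, and let $(c_i)$ be a base. Then $J$ induces a
composition operator from $L^p(\M_1)$ to $L^q(\M_2)$ if and only if there is
$\lambda>0$ with the following property: for every $i$ and every $y$ in the unit ball
of $L^{2s}(\M_2)$, the pair $(\xi_{c_i},\eta_{c_i}y)$ is a tilt of a
$\lambda$-dominated pair, both taken with exponents $(p,p)$. If $K$ is the infimum of
$\lambda^{1/p}$ over such $\lambda$, then $K\le\|C_J\|\le2K$.
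\end{corollary}

\begin{proof}
By Proposition \ref{exact}, $K$ is the least constant such that
$\|y^*V(a)y\|_p\le K\|U(a)\|_p$ for all such $y$ and all $a\in\bigcup_iE_{c_i}$.
H\"older's inequality gives $K\le\|C_J\|$. If $a$ is self-adjoint and $V(a)\ne0$, let
$y$ be the normalisation of $|V(a)|^{q/(2s)}$. Then $\|y^*V(a)y\|_p=\|V(a)\|_q$, so
$\|V(a)\|_q\le K\|U(a)\|_p$. Taking real and imaginary parts and using \eqref{local},
we obtain $\|C_J\|\le2K$.
\end{proof}

\end{document}
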